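\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[boxed]{algorithm2e}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{A Simpler $5/4$-Approximation for Cubic Bipartite TSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\DontPrintSemicolon
\SetAlCapSkip{8pt}

\begin{abstract}
We give a short proof of van Zuylen's theorem that a connected simple cubic bipartite graph with $n\ge 8$ nodes has a 2-factor with at most $n/8$ cycles, and hence a tour of length at most $\frac54n-2$, and that both can be found in polynomial time. After the usual contraction of 4-cycles, our algorithm keeps two 2-factors and repeats one kind of exchange for as long as their total number of cycles drops. The analysis only has to examine cycles of size at most 12.
\end{abstract}

\section{Introduction}

The traveling salesman problem (TSP) asks for a shortest tour through a given set of cities. For metric distances, the algorithm of Christofides~\cite{Chr} comes within a factor $\frac32$ of the optimum. Considerably more is known for the graph-TSP, where the cities are the $n$ nodes of an unweighted graph and distances are measured along shortest paths. Seb\H{o} and Vygen~\cite{SV} achieve a factor of $\frac75$, which a recent preprint of Gupta, Sohrabi and Tun\c{c}el~\cite{GST} lowers to $\frac{89}{64}$.

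Cubic graphs have been a testing ground for this line of work. Boyd, Sitters, van der Ster and Stougie~\cite{BSSS} prove a guarantee of $\frac43$ for them, and M\"omke and Svensson~\cite{MS} extend it to subcubic graphs. For simple cubic graphs, Correa, Larr\'e and Soto~\cite{CLS} go below $\frac43$. Further improvements are due to van Zuylen~\cite{vZ}, Candr\'akov\'a and Lukot'ka~\cite{CL}, and Dvo\v{r}\'ak, Kr\'al' and Mohar~\cite{DKM}. Finally, Wigal, Yoo and Yu~\cite{WYY} find a tour of length at most $\frac54n-1$ in every simple 2-connected cubic graph. Their proof is a long induction over subcubic graphs that carries four statements at once, including descriptions of the extremal cases.

For cubic bipartite graphs, Karp and Ravi~\cite{KR} obtain a guarantee of $\frac97$. The main theorem of van Zuylen~\cite{vZ} improves this to a tour of length at most $\frac54n-2$, by way of a 2-factor with at most $n/8$ cycles. Lukot'ka and Maz\'ak~\cite{LM} show that the coefficient $\frac54$ cannot be replaced by anything below $\frac65$.

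We give a simpler proof of this theorem on bipartite graphs. Several ingredients come from~\cite{vZ}: the contraction of 4-cycles (see also~\cite{KR}), the use of two 2-factors that share a perfect matching, the move that changes one of them along a cycle of the other, and the observation that such a move makes a 6-cycle share two edges with a long cycle. In~\cite{vZ} the first 2-factor is fixed, and \emph{every} one of its cycles, of whatever size, must be made to overlap a long cycle of the second. This takes a structural argument for chordless cycles, a second kind of move for cycles with chords, invariants to show that the two moves are compatible and terminate, and a nonuniform weighting of the nodes.

The new idea here is to let each 2-factor improve the other, with their total number of cycles as the objective. Termination is then immediate, and only the 6-cycles need to be paid for. If a cycle overlaps more 6-cycles than it can pay for, then it has size at most 12, and the move along that cycle is an improvement. None of the four steps just listed is needed.

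Section~\ref{sec:bip} contains the whole proof. Besides the existence of Eulerian walks, the only result it quotes is K\H{o}nig's theorem~\cite{Kon} that the edges of a cubic bipartite graph can be partitioned into three perfect matchings; any bipartite matching algorithm finds them in polynomial time.

\section{Short Tours in Cubic Bipartite Graphs}\label{sec:bip}

Throughout, $G=(V,E)$ is a connected simple cubic bipartite graph. A \emph{2-factor} is a set $F\subseteq E$ that has exactly two edges at every node. The \emph{cycles of $F$} are the components of $(V,F)$, and $c(F)$ is their number. For a cycle or path $X$ we write $V(X)$ and $E(X)$ for its nodes and edges, and $|X|=|E(X)|$ for its size or length.

A 2-factor $F$ yields a tour in the standard way. We choose $c(F)-1$ edges that connect its cycles and add each of them twice. The result is a connected spanning Eulerian multigraph, so there is a tour of length at most $|V|+2c(F)-2$. Since no tour is shorter than $|V|$, the next theorem follows once we find a 2-factor with at most $\max\{1,|V|/8\}$ cycles, which we do in Lemma~\ref{lem:alg}.

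\begin{theorem}[van Zuylen~\cite{vZ}]\label{thm:main}
Given a connected simple cubic bipartite graph with $n\ge8$ nodes, one can compute in polynomial time a 2-factor with at most $n/8$ cycles and a tour of length at most $\frac54n-2$. In particular, the graph-TSP on cubic bipartite graphs can be approximated within a factor $\frac54$.
\end{theorem}

The only graph with $n<8$ is $K_{3,3}$. It must be excluded from the two bounds, but the algorithm finds a Hamilton cycle in it.

We first dispose of 4-cycles as in~\cite{KR,vZ}, including the argument for completeness. Each node of a 4-cycle has exactly one neighbor outside it. Call the 4-cycle \emph{contractible} if these four neighbors are distinct, and call $G$ \emph{reduced} if it has no contractible 4-cycle. If a cycle of a 2-factor $F$ has size 4, then it is contractible, because the edges leaving it belong to the matching $E\setminus F$. Therefore
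\begin{equation}\label{six}
\text{in a reduced graph, every cycle of every 2-factor has size at least 6.}\tag{$*$}
\end{equation}

\begin{lemma}\label{lem:four}
If $G$ has a contractible 4-cycle, then we can construct a connected simple cubic bipartite graph $G'$ with $|V|-2$ nodes such that any 2-factor $F'$ of $G'$ can be turned into a 2-factor of $G$ with at most $c(F')$ cycles. Both steps take polynomial time.
\end{lemma}

\begin{proof}
Let $S=(v_1,v_2,v_3,v_4)$ be contractible. Merge $v_1,v_3$ into a node $a$, merge $v_2,v_4$ into a node $b$, and replace $E(S)$ by one edge $ab$. The resulting graph $G'$ is connected, cubic and bipartite, and it is simple because the outside neighbors are distinct.

View $F'\setminus\{ab\}$ as a set of edges of $G$. If $ab\in F'$, the cycle through $ab$ becomes a path between two adjacent nodes of $S$, and we close it by going the long way around $S$. If $ab\notin F'$, the one or two cycles through $a$ and $b$ become two paths, whose ends pair up the four nodes of $S$. At least one of the two perfect matchings of $S$ differs from this pairing, and adding it joins the two paths into one cycle.
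\end{proof}

\subsection{A Two-Sided Local Improvement Heuristic}\label{sec:local}

A \emph{coloring} is a partition of $E$ into perfect matchings $M_0,M_1,M_2$. It defines two 2-factors
\[
F_1=M_0\cup M_1\qquad\text{and}\qquad F_2=M_0\cup M_2 .
\]
If a cycle of $F_1$ and a cycle of $F_2$ have a node in common, they share the $M_0$-edge at that node. So two such cycles that share $j$ edges have exactly $2j$ common nodes.

To \emph{switch} a cycle $C$ of $F_i$ is to exchange the roles of $M_0$ and $M_i$ on its edges; this is the classical Kempe change. The result is again a coloring. The 2-factor $F_i$ stays the same, and the other 2-factor is replaced by its symmetric difference with $E(C)$. A coloring is \emph{locally optimal} if no switch of a cycle of $F_1$ or $F_2$ decreases $c(F_1)+c(F_2)$.

We say that a 6-cycle of one of the two 2-factors is \emph{attached} to a cycle $D$ of the other if they share at least two edges, and we let $s(D)$ be the number of 6-cycles attached to $D$. We are aiming for an average cycle size of 8, so a 6-cycle is two units short. It will take them from the cycle to which it is attached. The next lemma records what is needed for this, and Lemma~\ref{lem:opt} shows that local optimality provides it.

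\begin{lemma}\label{lem:count}
Suppose $G$ is reduced and the cycles of $F_1$ and $F_2$ satisfy the following:
\begin{enumerate}
\item[(a)] every 6-cycle is attached to some cycle;
\item[(b)] every cycle $D$ with $s(D)\ge1$ has $|D|\ge 8+2s(D)$.
\end{enumerate}
Then $c(F_1)+c(F_2)\le |V|/4$.
\end{lemma}

\begin{proof}
Give each cycle of $F_1$ and $F_2$ a charge equal to its size, for a total of $2|V|$. Let each cycle pass two units to every 6-cycle attached to it. By (b), a cycle that pays anything keeps at least 8. By~\eqref{six}, any other cycle either has size at least 8, or has size 6 and receives two units by (a). Hence $8\,(c(F_1)+c(F_2))\le 2|V|$.
\end{proof}

To verify (b) we use one observation, which holds for every coloring. It is illustrated in Figure~\ref{fig:paths}.

\begin{lemma}\label{lem:paths}
Suppose $G$ is reduced, and let $C=(x,x',y',y,v,u)$ be a 6-cycle of $F_1$ that shares exactly the two edges $xx'$ and $y'y$ with a cycle $D$ of $F_2$. Then $D$ consists of two paths from $x$ to $y$: a path $P$ with end edges $xx'$ and $y'y$ and $|P|\ge7$, and a path $Q$ with $|Q|\ge3$.
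\end{lemma}

\begin{proof}
The nodes $x$ and $y$ are on opposite sides of the bipartition, so both paths between them in $D$ have odd length. The path $P$ that starts with $xx'\in M_0$ therefore also ends with an edge of $M_0$, which is $y'y$.

If $|P|=3$, then $x'y'$ lies in both $M_1$ and $M_2$, which is impossible. If $|P|=5$, then the three inner edges of $P$ together with $x'y'$ form a 4-cycle of $F_2$ after we switch $C$. If $|Q|=1$, then $(x,y,v,u)$ is a 4-cycle of $F_1$ after we switch $D$. Both contradict~\eqref{six}.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[dot/.style={circle,fill,inner sep=1.8pt}]
\node[dot] (q1) at (-1.6,2.4) {};
\node[dot] (q2) at (-1.6,0) {};
\node[dot,label=above:$x$] (x) at (0,2.4) {};
\node[dot,label=below:$y$] (y) at (0,0) {};
\node[dot,label=left:$u$] (u) at (0,1.6) {};
\node[dot,label=left:$v$] (v) at (0,0.8) {};
\node[dot,label=above:$x'$] (xp) at (1.6,2.4) {};
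\node[dot,label=below:$y'$] (yp) at (1.6,0) {};
\node[dot] (p1) at (3.2,2.4) {};
\node[dot] (p2) at (4.8,2.4) {};
\node[dot] (p3) at (4.8,0) {};
\node[dot] (p4) at (3.2,0) {};
\draw[line width=2pt] (x)--(xp) (y)--(yp) (u)--(v) (p1)--(p2) (p3)--(p4) (q1)--(q2);
\draw (x)--(q1) (y)--(q2) (xp)--(p1) (p2)--(p3) (p4)--(yp);
\draw[dashed] (x)--(u) (v)--(y) (xp)--(yp);
\node at (0.8,1.2) {$C$};
\node at (5.2,1.2) {$P$};
\node at (-2.05,1.2) {$Q$};
\end{tikzpicture}
\caption{Lemma~\ref{lem:paths} with $|P|=7$ and $|Q|=3$. The outer cycle is $D$. Edges of $M_0$ are thick, edges of $M_1$ are dashed, and edges of $M_2$ are thin.}\label{fig:paths}
\end{figure}

\begin{lemma}\label{lem:opt}
Suppose $G$ is reduced, the coloring is locally optimal, and neither $F_1$ nor $F_2$ is a Hamilton cycle. Then conditions (a) and (b) of Lemma~\ref{lem:count} hold.
\end{lemma}

\begin{proof}
(a) If a 6-cycle is not attached to any cycle, then its three $M_0$-edges lie on three different cycles of the other 2-factor. Switching it joins these three cycles into one, contrary to local optimality.

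(b) By symmetry, let $D$ be a cycle of $F_2$. Suppose that $s=s(D)\ge1$ and that (b) fails; as $|D|$ is even, this means $|D|\le 6+2s$. The $s$ attached 6-cycles are disjoint, and each has at least four nodes on $D$. If $r$ is the number of remaining nodes of $D$, then $r$ is even and
\[
4s+r\le |D|\le 6+2s .
\]
It follows that $s\le3$, $|D|\le12$ and $r\in\{0,2,4\}$.

\smallskip
\emph{Case $r=4$.} Then $s=1$ and $|D|=8$, and the attached 6-cycle shares exactly two edges with $D$. But Lemma~\ref{lem:paths} gives $|D|\ge10$.

\smallskip
\emph{Case $r=2$.} The cycles of $F_1$ that meet $D$ are the $s$ attached 6-cycles and one more cycle $B$, which shares a single edge $e$ with $D$. Switch $D$. The path $B-e$ stays in $F_1$, and it now continues along $D$ to a node of one of the 6-cycles. So one new cycle contains all nodes of $B$ and at least one of the $6s$ nodes of the 6-cycles. By~\eqref{six}, the rest of these nodes form at most $s-1$ cycles. Thus $s+1$ cycles have been replaced by at most $s$, contrary to local optimality.

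\smallskip
\emph{Case $r=0$.} If every attached 6-cycle had all its nodes on $D$, then no edge would leave $V(D)$, and $D$ would be a Hamilton cycle. So some attached 6-cycle $C$ shares exactly two edges with $D$. We use the notation of Lemma~\ref{lem:paths} for it.

Switch $D$. The $6s$ nodes of the attached 6-cycles are rearranged into new cycles of $F_1$. By local optimality there are at least $s$ of these, so by~\eqref{six} they all have size 6. Let $C'$ be the one that contains the path $x,u,v,y$. In the new coloring, the three $M_0$-edges of $C'$ are $uv$, which is not on $D$, and the two end edges of $Q$, which are distinct since $|Q|\ge3$. Hence Lemma~\ref{lem:paths} applies to $C'$ and $D$, with $Q$ in the role of $P$. We obtain $|Q|\ge7$ as well as $|P|\ge7$, which contradicts $|D|\le12$.
\end{proof}

\subsection{A 2-Factor with at Most $n/8$ Cycles}\label{sec:alg}

Algorithm~\ref{alg:main} puts the pieces together.

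\begin{algorithm}[ht]
Apply Lemma~\ref{lem:four} repeatedly until the graph is reduced.\;
Find any coloring $M_0,M_1,M_2$ of the reduced graph.\;
\While{switching some cycle of $F_1$ or $F_2$ decreases $c(F_1)+c(F_2)$}{
  Switch that cycle.\;
}
Take whichever of $F_1,F_2$ has fewer cycles, undo the contractions by Lemma~\ref{lem:four}, and return the result.\;
\caption{Two-Sided Local Improvement}\label{alg:main}
\end{algorithm}

\begin{lemma}\label{lem:alg}
On a connected simple cubic bipartite graph with $n$ nodes, Algorithm~\ref{alg:main} runs in polynomial time and returns a 2-factor with at most $\max\{1,n/8\}$ cycles.
\end{lemma}

\begin{proof}
There are fewer than $n/2$ contractions, and they leave a reduced graph with $n'\le n$ nodes. The positive integer $c(F_1)+c(F_2)$ starts at no more than $n/3$ and drops in every iteration. So there are at most $n/3$ iterations, each of which tries at most $n/3$ switches.

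The final coloring is locally optimal. Either one of $F_1,F_2$ is a Hamilton cycle of the reduced graph, or Lemmas~\ref{lem:count} and~\ref{lem:opt} give $c(F_1)+c(F_2)\le n'/4$. In both cases the better of the two has at most $\max\{1,n/8\}$ cycles, and by Lemma~\ref{lem:four} undoing the contractions does not increase this number.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\end{document}
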